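\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{enumitem,microtype,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}

\title{Admissible cycles and the Petersen graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cycles are admissible if their lengths form an arithmetic progression with difference one or two. Bai, Grzesik, Li, and Prorok proved for $k\ge4$ that $K_{k+1}$ and $K_{k,n}$ are the only $2$-connected graphs of minimum degree at least $k$ without $k$ admissible cycles. They asked whether the Petersen graph is the only further exception for $k=3$. We prove that it is. More generally, for every $k\ge3$, we determine all $2$-connected graphs with at most one vertex of degree less than $k$ and without $k$ admissible cycles. This extends a theorem of Luo, Ma, and Zhao from $k\ge7$ to $k\ge3$, and it implies Dean's conjecture for every odd $k$, including $k=5$. We also prove that every $3$-connected nonbipartite graph other than $K_4$ and the Petersen graph has cycles of three consecutive lengths.
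\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges. We call $k$ cycles, or $k$ paths, \emph{admissible} if their lengths form a $k$-term arithmetic progression with difference one or two, and \emph{consecutive} if the difference is one.

Answering a question of Erd\H{o}s, Bondy and Vince~\cite{BV} showed that minimum degree at least three forces two admissible cycles. Gao, Huo, Liu, and Ma~\cite{GHLM} confirmed a conjecture of Liu and Ma~\cite{LM} by proving that minimum degree at least $k+1$ forces $k$ admissible cycles. The graphs $K_{k+1}$ and $K_{k,n}$ show that minimum degree $k$ is not enough, which raises the problem of finding all the exceptions at this degree.

Bai, Grzesik, Li, and Prorok~\cite{BGLP} proved that, for $k\ge4$, there are no other $2$-connected exceptions. Their theorem fails for $k=3$, because the cycle lengths of the Petersen graph are $5,6,8,9$, and they left open whether it fails for any other graph. To treat graphs that are not $2$-connected, one passes to an \emph{end-block}, that is, a block containing at most one cut-vertex. One vertex of small degree must then be allowed. Luo, Ma, and Zhao~\cite{LMZ} determined the exceptional end-blocks for $k\ge7$. Chu, Kashima, Maezawa, and Park~\cite{CKMP} did so for bipartite graphs and $k\ge4$.

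We solve the problem for every $k\ge3$. Let $\cE_k$ consist of the graphs $K_{k,n}$ with $n\ge k$, together with the graphs obtained from them by adding one vertex joined to at least two vertices of a part of size $k$. Put
\[
\cX_k=\cE_k\cup\{K_{k+1}\}\quad(k\ge4),\qquad
\cX_3=\cE_3\cup\{K_4,\ \text{the Petersen graph}\}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge3$, and let $G$ be a $2$-connected graph with at most one vertex of degree less than $k$. Then $G$ has $k$ admissible cycles if and only if $G\notin\cX_k$.
\end{theorem}

The case $k=3$ answers the question of~\cite{BGLP}. For graphs of arbitrary connectivity we obtain the following.

\begin{corollary}\label{cor:blocks}
Let $k\ge3$, and let $G$ be a graph of minimum degree at least $k$. Then $G$ has $k$ admissible cycles, unless all its end-blocks belong to $\cX_k$. In particular, if $k$ is odd, then $G$ has a cycle of length divisible by $k$.
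\end{corollary}

The last assertion is Dean's conjecture for odd $k$. That conjecture was proved for $k=3$ in~\cite{CS}, for $k=4$ in~\cite{DLS}, and for $k\ge6$ in~\cite{LMZ}. A proof for $k=5$ has been announced by Sieniawski (see~\cite{CKMP}); ours does not depend on it. Since three admissible cycles represent all residues modulo $3$, the case $k=3$ also gives a common strengthening of the theorems on the residues $0$, $1$, and $2$ in graphs of minimum degree at least three~\cite{CS,DKOT,LY,Saito}.

Our second theorem concerns consecutive cycles. Bondy and Vince~\cite{BV} found two consecutive cycles in every $3$-connected nonbipartite graph, and asked whether large minimum degree gives $k$ of them. Fan~\cite{Fan} showed that it does, and minimum degree $k+1$ suffices by~\cite{GHLM}. Apart from $K_{k+1}$, minimum degree $k$ suffices as well, as shown by Lin, Wang, and Zhou~\cite{LWZ} for $k\ge6$ and by Li and Zhan~\cite{LZ} for $k\in\{4,5\}$. We settle the remaining case $k=3$.

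\begin{theorem}\label{thm:consecutive}
Every $3$-connected nonbipartite graph other than $K_4$ and the Petersen graph has three consecutive cycles.
\end{theorem}

Examples in~\cite{BV} show that $3$-connectivity cannot be weakened to $2$-connectivity. Table~\ref{tab:ranges} summarizes the old and new results.

\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}
\toprule
Graphs with $\delta\ge k$ & $k$ cycles & Exceptions known for & This paper\\
\midrule
$2$-connected & admissible & $k\ge4$~\cite{BGLP} & $k\ge3$\\
bipartite & admissible & $k\ge4$~\cite{CKMP} & $k\ge3$\\
all & admissible & $k\ge7$~\cite{LMZ} & $k\ge3$\\
$3$-connected nonbipartite & consecutive & $k\ge4$~\cite{LZ,LWZ} & $k=3$\\
\bottomrule
\end{tabular}
\caption{Values of $k$ for which the exceptional graphs or end-blocks are determined.}\label{tab:ranges}
\end{table}

The main new step is for $k=3$. Bondy and Vince obtain two lengths from a non-separating induced cycle by entering and leaving it at nearly opposite vertices. We use a non-separating theta subgraph instead. The two vertices can then be moved independently along two of its paths, and this produces three admissible lengths for all but one family of thetas. That family leads to the Petersen graph.

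Section~\ref{sec:prelim} contains notation and tools. Section~\ref{sec:short} deals with graphs of girth at most four. Section~\ref{sec:theta} develops the argument with thetas, and Section~\ref{sec:large} treats larger degrees. The proofs are completed in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $d_G(v)$ for the degree of $v$ in $G$, and $|P|$ for the length of a path $P$. For a vertex set or subgraph $Q$, let $N(Q)$ be the set of vertices outside $Q$ with a neighbor in $Q$. A path \emph{through} $Q$ has length at least two, its two ends outside $Q$, and all other vertices in $Q$. An \emph{ear} of a subgraph $B$ is a path that shares its two ends, and no other vertex or edge, with $B$. A vertex of a block is \emph{inner} if it is not a cut-vertex of the whole graph.

If $J$ is connected and $J+xy$ is $2$-connected, then the blocks of $J$ form a chain from $x$ to $y$. Each block has two \emph{connectors}, namely the vertices at which every $(x,y)$-path enters and leaves it.

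We use the following fact without further mention. The sum of two arithmetic progressions with $a$ and $b$ terms, each with difference one or two, contains such a progression with $a+b-1$ terms. Its difference can be taken to be one if the first progression has difference one and $a\ge2$.

\begin{theorem}[Chiba--Ota--Yamashita~\cite{COY}]\label{thm:COY}
Let $m\ge1$, and let $x,y,z$ be vertices of a graph $J$ such that $x\ne y$ and $J+xy$ is $2$-connected. If $V(J)\setminus\{x,y,z\}$ is nonempty and all its vertices have degree at least $m+1$, then $J$ has $m$ admissible $(x,y)$-paths of length at least two.
\end{theorem}

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:Tutte}
The cycle space of a $3$-connected graph $G$ is generated by the induced cycles $C$ for which $G-V(C)$ is connected.
\end{theorem}

\begin{definition}
A \emph{$k$-pair} $(G,c)$ consists of a $2$-connected graph $G$ and a vertex $c$ such that all vertices other than $c$ have degree at least $k$.
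\end{definition}

\begin{theorem}[Chu--Kashima--Maezawa--Park~{\cite[Proposition 4.1]{CKMP}}]\label{thm:bip}
Let $k\ge4$, and let $(G,c)$ be a $k$-pair with $G$ bipartite. If $G\notin\cE_k$, then $G$ has $k$ admissible cycles.
\end{theorem}

The next lemma records two ways of applying Theorem~\ref{thm:COY}; the auxiliary graphs are those of~\cite{BGLP,CKMP}.

\begin{lemma}\label{lem:through}
Let $G$ be $2$-connected, let $c\in V(G)$, and let $Q$ be a component of $G-F$, where $F\subseteq V(G)$ and $|F|\ge2$. Let $m\ge1$, and assume that $m=1$ or $V(Q)\ne\{c\}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $(S,T)$ be a partition of $N(Q)$ into nonempty sets, and let $\varepsilon(v)$ be the number of these two sets in which $v$ has a neighbor. If $d_Q(v)+\varepsilon(v)\ge m+1$ for all $v\in V(Q)\setminus\{c\}$, then there are $m$ admissible paths through $Q$ from $S$ to $T$.
\item If $d_Q(v)+\min\{2,|N(v)\cap F|\}\ge m+1$ for all $v\in V(Q)\setminus\{c\}$, then there are $m$ admissible paths through $Q$.
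\end{enumerate}
In both statements, different paths may have different ends.
\end{lemma}

\begin{proof}
Since $|N(Q)|\ge2$, the case $m=1$ is clear. For (i), form $J$ from $Q$ by adding a vertex $x$ joined to the neighbors of $S$ and a vertex $y$ joined to the neighbors of $T$. For each $v\in V(Q)$, every component of $Q-v$ has a neighbor in $F$. Hence $J+xy$ is $2$-connected, and Theorem~\ref{thm:COY} applies. For (ii), take any partition $(S,T)$, and in addition join every vertex with at least two neighbors in $F$ to both $x$ and $y$. In each $(x,y)$-path, $x$ and $y$ can then be replaced by distinct vertices of $F$.
\end{proof}

The following reduction is as in~\cite{LMZ,CKMP}.

\begin{lemma}\label{lem:cuts}
Let $k\ge3$, and let $(G,c)$ be a $k$-pair without $k$ admissible cycles. Then every $2$-cut of $G$ leaves exactly two components, one of which is $\{c\}$. If $G$ is triangle-free, then it is $3$-connected or is obtained from a $3$-connected graph by subdividing an edge with $c$.
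\end{lemma}

\begin{proof}
Let $\{x,y\}$ be a $2$-cut. By Lemma~\ref{lem:through}(i), there are $k-1$ admissible $(x,y)$-paths through each component other than $\{c\}$. Two such components would give $2k-3\ge k$ admissible cycles. This proves the first assertion, and shows that $N(c)=\{x,y\}$. If $G$ is triangle-free, then $G-c+xy$ has minimum degree at least $k$. A cut of size at most two in this graph would separate two vertices of $G$ other than $c$, so it is $3$-connected.
\end{proof}

\section{Admissible cycles in graphs of girth at most four}\label{sec:short}

In this section, $(G,c)$ is a $k$-pair with $k\ge3$. The arguments adapt known ones. Lemma~\ref{lem:triangle} was proved in~\cite{GHM} when $d_G(c)\ge k$. The subgraph used in Lemma~\ref{lem:four} comes from~\cite{BGLP}, and our treatment of $c$ follows the bipartite case in~\cite{CKMP}.

\subsection{The case of girth three}

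\begin{lemma}\label{lem:triangle}
If $G$ has a triangle, then $G$ has $k$ consecutive cycles or $G\cong K_{k+1}$.
\end{lemma}

\begin{proof}
Let $K$ be a largest clique, of order $r\ge3$. We may assume $r\le k+1$. Every vertex outside $K$ has at most $r-1$ neighbors in $K$. If $G-K$ has a component $Q$ other than $\{c\}$, then Lemma~\ref{lem:through}(ii) gives $k-r+2$ admissible paths through $Q$. Closing them by paths of lengths $1,\dots,r-1$ in $K$ gives $k$ consecutive cycles.

Otherwise $V(G)=K\cup\{c\}$. Some vertex of $K\setminus\{c\}$ has no neighbor outside $K$, so $r=k+1$. If $c\in K$, then $G\cong K_{k+1}$. If $c\notin K$, then $G$ has cycles of lengths $3,\dots,k+2$.
\end{proof}

\subsection{The case of girth four}

\begin{lemma}\label{lem:four}
If $G$ has girth four, then $G$ has $k$ admissible cycles or $G\in\cE_k$.
\end{lemma}

\begin{proof}
Assume that $G$ has no $k$ admissible cycles. Let $s\ge2$ be maximum with $K_{s,s}\subseteq G$. If $G$ contains $K_{s+1,s+1}$ minus an edge, let $F$ be such a subgraph. Otherwise let $F$ be a copy of $K_{s,t}$ with $t$ maximum. Let $S,T$ be the parts of $F$, with $r=|S|\le|T|$. If $F$ is not complete bipartite, then $r\ge3$, and we denote the missing edge by $s_0t_0$, where $s_0\in S$ and $t_0\in T$.

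The choice of $F$ and the absence of triangles show that $F$ is induced. A vertex outside $F$ with $r$ neighbors in one part would contradict the choice of $F$. A vertex outside $F$ with neighbors in both parts has only the neighbors $s_0,t_0$ in $F$. Therefore
\begin{equation}\label{eq:core}
\text{every vertex outside $F$ has at most $r-1$ neighbors in $F$.}
\end{equation}
In $F$, any two vertices of one part are joined by paths of lengths $2,4,\dots,2r-2$, and any two adjacent vertices by paths of lengths $1,3,\dots,2r-1$. In particular $F$ has $r-1$ admissible cycles, so $r\le k$.

Suppose that $G-V(F)$ has a component $Q$ other than $\{c\}$. Lemma~\ref{lem:cuts} gives $|N(Q)|\ge3$.

\medskip\noindent\textbf{Case 1.} $N(Q)$ lies in one part of $F$.

If $r\ge3$, then \eqref{eq:core} and Lemma~\ref{lem:through}(ii) give $k-r+2$ admissible paths through $Q$. We close them by paths of lengths $2,4,\dots,2r-2$ in $F$. If $r=2$, we get $k-1$ admissible paths. In that case $N(Q)\subseteq T$ and $|T|\ge3$, so we can close them by paths of lengths $2$ and $4$. Either way there are $k$ admissible cycles, a contradiction.

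\medskip\noindent\textbf{Case 2.} $N(Q)$ meets both parts of $F$.

Put $m=k-r+1$. For a contradiction, it suffices to find $m$ admissible paths through $Q$, each with adjacent ends. If $F$ is complete bipartite, they are given by \eqref{eq:core} and Lemma~\ref{lem:through}(i).

Otherwise, as $|N(Q)|\ge3$, we may assume by symmetry that $N(Q)$ meets $T\setminus\{t_0\}$. If $c$ has degree two and is adjacent to $t_0$, let $G'=G-\{t_0,c\}$ and let $c'$ be the other neighbor of $c$. If not, let $G'=G-t_0$ and $c'=c$. By Lemma~\ref{lem:cuts}, $G'$ is $2$-connected. The graph $Q'=Q\cap G'$ is a component of $G'-V(F-t_0)$ with neighbors in both $S$ and $T\setminus\{t_0\}$. By \eqref{eq:core} and $r\ge3$, every $v\in V(Q')\setminus\{c'\}$ satisfies
\[d_{Q'}(v)+\varepsilon(v)\ge k-(r-2)=m+1.\]
If $V(Q')=\{c'\}$, then $Q$ is the edge $cc'$, so $k\le d_G(c')\le r$ and $m=1$. Thus Lemma~\ref{lem:through}(i) applies to $G'$ and gives the paths.

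\medskip
We conclude that $V(G)=V(F)\cup\{c\}$. Suppose that $F$ is not complete bipartite. Both $s_0$ and $t_0$ have degree $r-1<k$ in $F$, so $c$ lies outside $F$ and is adjacent to both, and $r=k$. Then $G$ has cycles of all lengths $4,5,\dots,2k+1$, a contradiction.

So $F$ is complete bipartite. By \eqref{eq:core}, some vertex of $T\setminus\{c\}$ has degree $r$ in $G$, whence $r=k$. Now $G\in\cE_k$, unless $c\notin V(F)$, $N(c)\subseteq T$, and $|T|>k$. In that last case $G$ has cycles of lengths $4,6,\dots,2k+2$, a contradiction.
\end{proof}

\section{Non-separating theta subgraphs}\label{sec:theta}

\subsection{Thetas and lanterns}

The \emph{theta} $\Theta(a,b,h)$ is the union of three internally disjoint paths of lengths $a,b,h$ with the same ends. It is \emph{odd} if it is not bipartite.

\begin{definition}
A theta is \emph{bad} if it is $\Theta(h+1,h+1,h)$ for some $h$. It is \emph{good} if it is not bad, and it is odd or has girth at least five.
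\end{definition}

Bad thetas are odd, and their shortest path is the one that lies on both odd cycles.

\begin{lemma}\label{lem:good}
Every good theta has two vertices of degree two that are joined by three admissible paths. If the theta is odd, the paths can be chosen consecutive.
\end{lemma}

\begin{proof}
Let the theta be $\Theta(a,b,h)$ with $h\le a,b$, and let $x,y$ be its vertices of degree three. Suppose that $\alpha\equiv a+h$ and $\beta\equiv b+h\pmod 2$ satisfy
\[h-a<\alpha<a+h,\qquad h-b<\beta<b+h.\]
Then $s=(a-h+\alpha)/2$ and $t=(b+h-\beta)/2$ are integers with $0<s<a$ and $0<t<b$. Let $p$ be the vertex $s$ steps from $x$ along the first path, and $q$ the vertex $t$ steps from $x$ along the second. The $(p,q)$-path that visits $x$ and then $y$ has length $L=s+h+b-t$. The paths that visit only $x$ and only $y$ have lengths
\[s+t=L-\beta\qquad\text{and}\qquad a+b-s-t=L-\alpha.\]

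It remains to choose $\alpha$ and $\beta$. If exactly one of $a+h$ and $b+h$ is even, say $a+h$, take $(\alpha,\beta)=(2,1)$. If both are odd, we may assume $a\ge h+3$ because the theta is not bad, and we take $(-1,1)$. If both are even, then the theta is bipartite and both are at least six, and we take $(2,4)$.
\end{proof}

A \emph{lantern} consists of two \emph{poles} joined by internally disjoint paths: one of length $h\ge2$, and $r\ge1$ \emph{long} paths of length $h+1$. The lanterns with $r=1$ are the odd cycles of length at least five, and those with $r=2$ are the triangle-free bad thetas. No lantern contains a good odd theta.

For $h\ge2$, let $M_h$ be the cycle $v_0v_1\cdots v_{4h-1}v_0$ with the two chords $v_0v_{2h}$ and $v_hv_{3h}$. It contains the good odd theta $\Theta(2h,2h,1)$.

\begin{lemma}\label{lem:M}
For $h\ge3$, two vertices of degree two in $M_h$ are joined by three consecutive paths.
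\end{lemma}

\begin{proof}
Write $\cdots$ for the shorter arc of the cycle. The paths
\begin{gather*}
v_{h-2}\cdots v_0\cdots v_{3h}v_hv_{h+1},\qquad
v_{h-2}\cdots v_0v_{2h}\cdots v_{3h}v_hv_{h+1},\\
v_{h-2}v_{h-1}v_hv_{3h}\cdots v_{2h}\cdots v_{h+1}
\end{gather*}
have lengths $2h$, $2h+1$, and $2h+2$.
\end{proof}

\begin{lemma}\label{lem:ear}
Let $H$ be a triangle-free graph obtained from a lantern by adding an ear. Suppose that every good odd theta in $H$ contains all vertices of degree two in $H$. Then $H$ is a good odd theta, a lantern, or some $M_h$.
\end{lemma}

\begin{proof}
We use induction on the number $r$ of long paths of the lantern. If $r=1$, then $H$ is an odd theta, which is good or is a lantern. If $r\ge3$, some long path contains no end of the ear in its interior. Deleting this interior leaves a graph with no good odd theta, which is a lantern by induction. Its poles are those of the original lantern, so $H$ is a lantern as well.

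Let $r=2$. By hypothesis, a theta that misses a vertex of degree two in $H$ is bad or bipartite.

\medskip\noindent\textbf{Case 1.} Both ends of the ear lie on one path of the lantern.

Then $H$ consists of two cycles joined in a ring by two paths of total length $\lambda\ge0$. These paths divide the cycles into arcs of lengths $a\le b$ and $a'\le b'$. As $b,b'\ge2$, each of the subgraphs $\Theta(a,b,a'+\lambda)$ and $\Theta(a',b',a+\lambda)$ is bad or bipartite.

If both cycles are even, then both thetas are odd, since $H$ is not bipartite. This gives $a=a'+\lambda+1$ and $a'=a+\lambda+1$, which is impossible.

If both cycles are odd, then $b=a+1=a'+\lambda$ and $b'=a'+1=a+\lambda$. Hence $\lambda=1$ and $a'=a\ge2$. But then $\Theta(a,b,b'+\lambda)=\Theta(a,a+1,a+2)$ is a good odd theta that misses a vertex of degree two.

So we may assume that $a+b$ is odd and $a'+b'$ is even. Again $b=a+1=a'+\lambda$ and $a\ge2$. One of $\Theta(a',b',a+\lambda)$ and $\Theta(a',b',b+\lambda)$ is odd, and hence bad. Thus $a'=b'\ge a+\lambda+1$. It follows that $\lambda=0$ and $a'=b'=b=a+1$, so $H$ is a lantern.

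\medskip\noindent\textbf{Case 2.} The ends of the ear are internal vertices of two different paths.

Then $H$ is a subdivision of the complete graph on $\{1,2,3,4\}$. Let $\ell_{ij}$ be the length of the path $P_{ij}$ representing the edge $ij$, and let $\Theta_{ij}$ be the theta formed by the other five paths. If $\ell_{ij}\ge2$, then $\Theta_{ij}$ is bad or bipartite.

Suppose first that one of these thetas, say $\Theta_{12}$, is bipartite. Then the odd cycles of $H$ are exactly the cycles containing $P_{12}$, and the other five thetas are odd. If $\ell_{13}\ge2$, then $\Theta_{13}$ is bad, which gives the first pair of equations in
\begin{equation}\label{eq:K4}
\ell_{24}=\ell_{23}+\ell_{34}=\ell_{12}+\ell_{14}+1,\qquad
\ell_{13}=\ell_{14}+\ell_{34}=\ell_{12}+\ell_{23}+1.
\end{equation}
In particular $\ell_{24}\ge2$, so $\Theta_{24}$ is bad, which gives the second pair. If $\ell_{14}\ge2$ or $\ell_{23}\ge2$, then \eqref{eq:K4} also holds with $3$ and $4$ interchanged, giving $\ell_{23}>\ell_{24}>\ell_{23}$. Hence $\ell_{14}=\ell_{23}=1$ and $\ell_{34}=\ell_{12}+1\ge2$. Now $\Theta_{34}$ is bad, so $\ell_{13}+\ell_{23}=\ell_{12}+1$, contrary to \eqref{eq:K4}. This shows that $\ell_{13}=1$, and by symmetry $\ell_{14}=\ell_{23}=\ell_{24}=1$. Since $H$ is triangle-free, $\ell_{12},\ell_{34}\ge2$. But then the odd theta $\Theta_{34}=\Theta(2,2,\ell_{12})$ is not bad, a contradiction.

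Therefore $\Theta_{ij}$ is bad whenever $\ell_{ij}\ge2$. Suppose that $\ell_{12}\ge2$. Since $P_{34}$ is one of the three paths of the triangle-free bad theta $\Theta_{12}$, also $\ell_{34}\ge2$. If one path of a bad theta has length $\ell$, the other two have total length $2\ell+2$ or $2\ell-1$, so this total determines $\ell$. The total is $\ell_{13}+\ell_{14}+\ell_{23}+\ell_{24}$ both for $P_{34}$ in $\Theta_{12}$ and for $P_{12}$ in $\Theta_{34}$. Hence $\ell_{12}=\ell_{34}$.

By symmetry, opposite paths of $H$ always have equal lengths. Let the three lengths be $x\le y\le z$. As $H$ is triangle-free, $z\ge2$, so $\Theta(x+y,x+y,z)$ is bad and $z=x+y-1$. Then $y\ge2$, and likewise $y=x+z-1$. Thus $x=1$, $y=z$, and $H\cong M_y$.
\end{proof}

\begin{lemma}\label{lem:lantern}
A triangle-free $2$-connected nonbipartite graph with no good odd theta is a lantern. A $2$-connected graph of girth at least five with no good theta is a cycle or a bad theta.
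\end{lemma}

\begin{proof}
For the first assertion, take a maximal subgraph that is a lantern; one exists because there is an odd cycle. By Lemma~\ref{lem:ear}, it has no ear, so it is the whole graph. For the second, a graph other than a cycle contains a theta, which must be bad. So the graph is a lantern. It has only two long paths, since three would form a good theta.
\end{proof}

\subsection{Finding a non-separating subgraph}

We now enlarge a connected set for as long as its complement contains a good theta. For cycles in place of thetas, this kind of extremal choice goes back to~\cite{Tutte,TT} and is used in~\cite{BV}.

\begin{lemma}\label{lem:nonsep}
Let $G$ and a class $\cT$ of thetas satisfy one of the following.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item $(G,c)$ is a $3$-pair, $G$ has girth at least five, and $\cT$ is the class of good thetas.
\item $G$ is $3$-connected, triangle-free, and nonbipartite, and $\cT$ is the class of good odd thetas.
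\end{enumerate}
Then there is a nonempty set $X\subseteq V(G)$, containing $c$ in case \textnormal{(A)}, such that $G[X]$ is connected and $G-X$ is a member of $\cT$ or some $M_h$.
\end{lemma}

\begin{proof}
Call a nonempty set $X$ \emph{feasible} if $G[X]$ is connected, $G-X$ contains a member of $\cT$, and $c\in X$ in case (A). If a feasible set exists, let $X$ be a maximal one, and put $H=G-X$ and $Z=N(X)$. If none exists, put $H=G$, and let $Z=\{c\}$ in case (A) and $Z=V(G)$ in case (B). Claims~\ref{cl:A} and~\ref{cl:B} will exclude this second possibility. In either event we have the following.
\begin{enumerate}[label=(P\arabic*),leftmargin=13mm]
\item Every member of $\cT$ in $H$ contains $Z$.
\item In case (B), every component of $H-S$ meets $Z$ whenever $|S|\le2$. In particular $|Z|\ge3$.
\item A $2$-connected subgraph of $H$ that misses a vertex of $Z$ is a lantern if it is nonbipartite. In case (A), it is always a cycle or a bad theta.
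\end{enumerate}
Indeed, (P1) follows from the choice of $X$, (P2) from $3$-connectivity, and (P3) from (P1) and Lemma~\ref{lem:lantern}. Moreover, $H$ is $2$-connected. To see this when $H\ne G$, note that for each vertex $u$ every component of $H-u$ meets $Z$, and that $Z$ lies in a single theta.

\begin{claim}\label{cl:A}
In case \textnormal{(A)}, $H$ has a vertex $w\ne c$ of degree two.
\end{claim}

\begin{proof}
Take $v\in Z$, so that $c\notin V(H-v)$. If the claim fails, every vertex of $H-v$ has degree at least three in $H$. By (P3), an end-block of $H-v$ is then a cycle or a bad theta. Having girth at least five, this block contains two disjoint edges whose ends have degree two in it. The ends of one of these edges are inner vertices, so both are adjacent to $v$. This gives a triangle.
\end{proof}

\begin{claim}\label{cl:odd}
In case \textnormal{(B)}, $H-v$ is nonbipartite for some $v\in Z$.
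\end{claim}

\begin{proof}
Suppose that every odd cycle of $H$ contains $Z$. Let $D$ be a shortest odd cycle; it is induced, and $Z$ divides it into at least three segments. Every ear of $D$ has both ends in one segment. Otherwise both arcs between its ends would have an internal vertex in $Z$, although the ear forms an odd cycle with one of them.

Consequently, the ends of a segment separate its internal vertices from the rest of $Z$. By (P2), every segment is an edge. Since $H$ is not a cycle, $H-V(D)$ has a component. By (P2), this component has three neighbors on $D$. They are pairwise joined by ears, and hence pairwise adjacent, a contradiction.
\end{proof}

\begin{claim}\label{cl:B}
In case \textnormal{(B)}, $H$ has a vertex $w$ of degree two such that $H-w$ is nonbipartite.
\end{claim}

\begin{proof}
Suppose that every vertex of degree two lies on all odd cycles of $H$. Choose $v\in Z$ and a nonbipartite block $B$ of $H-v$, if possible so that $B$ is not a cycle. By (P3), $B$ is a lantern. For $b\in V(B)$, let $K_b$ be the set of vertices outside $B$ that $b$ separates from $B-b$ in $H-v$. These sets partition $V(H-v)\setminus V(B)$. Call $b$ \emph{attached} if $K_b\ne\emptyset$ or $bv\in E(H)$. Since $H$ is $2$-connected, at least two vertices are attached, and for each attached $b$ the graph $J_b=H[K_b\cup\{b,v\}]$ is a chain of blocks from $b$ to $v$.

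Suppose that $B$ is not a cycle. Each internal vertex of a long path misses some odd cycle, so it is attached. There are at least four such vertices, and two of them are adjacent. As $H$ is triangle-free, one of these two, say $b$, has $K_b\ne\emptyset$. By (P2), $K_b$ meets $Z$. Add to $B$ three paths from other attached vertices to $v$. The resulting subgraph is $2$-connected, is nonbipartite, avoids $K_b$, and is not a lantern. This contradicts (P3).

So $B$ is a cycle. Suppose that $K_b\ne\emptyset$ for some $b$. The vertices of $K_b$ lie outside $B$, so they have degree at least three, and some block of $J_b$ is $2$-connected. By (P2), this block has a vertex $v'\in Z$ other than its connectors. Then $J_b-v'$ contains a $(b,v)$-path, which extends to an ear of $B$ ending at another attached vertex. Thus $H-v'$ has a nonbipartite block that is not a cycle, contrary to our choice.

Hence $H-v=B$. The neighbors of $v$ divide $B$ into at least two arcs, each of length at least two. One arc has odd length and forms an odd cycle with $v$. This cycle misses the internal vertices of the other arcs, which have degree two, a contradiction.
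\end{proof}

By Claims~\ref{cl:A} and~\ref{cl:B}, $H\ne G$. So $X$ exists, and every vertex of degree two in $H$ belongs to $Z$. Let $w$ be as in these claims. The blocks of $H-w$ form a chain between the two neighbors of $w$. Let $B$ be a $2$-connected block of this chain, chosen nonbipartite in case (B).

Suppose that the chain has a second $2$-connected block $B'$. Fix a path between the connectors of each remaining block. Let $\lambda\ge2$ be the total length of these paths and the two edges at $w$. The block $B'$ has a vertex of $Z$ other than its connectors. In case (A) this holds because $B'$ is a cycle or a bad theta, and in case (B) it holds by (P2). Let $P'$ be a path in $B'$ that joins the connectors and avoids this vertex.

Using $P'$, we obtain an ear of $B$ of length $|P'|+\lambda$. By (P3), $B$ and this ear form a lantern, whose poles are the connectors of $B$. Thus $B$ is a union of at least two internally disjoint paths between its connectors. Their internal vertices have degree two in $H$, and so lie in $Z$. Let $P$ be one of these paths. It gives an ear of $B'$ of length $|P|+\lambda$. In case (B), both parities of $|P|$ are available, and we choose $P$ so that $B'$ with this ear is nonbipartite. By (P3), $B'$ with this ear is a lantern too. Since the paths of a lantern differ in length by at most one,
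\[|P'|+\lambda\le|P|+1\qquad\text{and}\qquad|P|+\lambda\le|P'|+1.\]
This contradicts $\lambda\ge2$.

Therefore $H$ consists of $B$ and one ear. If $B$ is a cycle, then $H$ is a theta, and so $H\in\cT$. Otherwise $B$ is a lantern, and Lemma~\ref{lem:ear} applies by (P1). A good theta in a lantern misses the internal vertices of the shortest path, so (P1) also shows that $H$ is not a lantern. The lemma follows.
\end{proof}

\subsection{The case leading to the Petersen graph}

\begin{lemma}\label{lem:petersen}
Let $(G,c)$ be a $3$-pair, and let $X\ni c$ be such that $G[X]$ is connected and $G-X=M_2$. Then $G$ has three consecutive cycles or is the Petersen graph.
\end{lemma}

\begin{proof}
Assume that $G$ has no three consecutive cycles. Since $M_2$ has cycles of lengths $5$ and $6$, $G$ has none of length $4$ or $7$. Put $S=\{v_1,v_5\}$ and $T=\{v_3,v_7\}$. These four vertices have neighbors in $X$. The paths $v_0v_4v_3$, $v_0v_1v_2v_3$, and $v_0v_7v_6v_2v_3$ show that $v_0$ has no neighbor in $X$. By symmetry, $N(X)=S\cup T$.

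In $M_2$, each vertex of $S$ is joined to each vertex of $T$ by paths of lengths $2$ and $3$. The two vertices of $S$ are joined by paths of lengths $3$ and $4$, and so are those of $T$. As there is no $4$-cycle, no vertex of $X$ has neighbors in both $S$ and $T$. For the same reason, at most one vertex $s\in X$ is adjacent to both vertices of $S$, and at most one vertex $t\in X$ to both vertices of $T$.

If neither $s$ nor $t$ exists, then Lemma~\ref{lem:through}(i) gives two admissible paths through $X$ from $S$ to $T$, and hence three consecutive cycles. So we may assume that $s$ exists. Let $F$ consist of $V(M_2)$, the vertex $s$, and the vertex $t$ if it exists. The graph $G[F]$ has paths of the following lengths.
\begin{center}
\begin{tabular}{ll}
\toprule
Ends & Lengths\\
\midrule
a vertex of $S$ and any other vertex of $S\cup T$ & $2,3,4$\\
$s$ and a vertex of $S$ & $4,5$\\
$s$ and a vertex of $T$ & $3,4$, and also $5$ if $t$ exists\\
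$s$ and $t$ & $4,5$\\
\bottomrule
\end{tabular}
\end{center}
Up to symmetry, these arise from the paths of $M_2$ listed above and from $v_1sv_5$, $v_1sv_5v_4v_3$, and $sv_1v_0v_7tv_3$. If $t$ exists, the table also holds with $(s,S)$ and $(t,T)$ interchanged.

Let $Q$ be a component of $G-F$. No two vertices of $N(Q)$ are joined by three consecutive paths in $G[F]$. By the table, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $N(Q)$ consists of two vertices, joined in $G[F]$ by paths of lengths $4$ and $5$.
\item The vertex $t$ does not exist and $N(Q)\subseteq\{s\}\cup T$. Any two of these three vertices are joined in $G[F]$ by paths of lengths $3$ and $4$.
\end{enumerate}
In both cases, each vertex of $Q$ has at most two neighbors in $F$. If $V(Q)\ne\{c\}$, then Lemma~\ref{lem:through}(ii) gives two admissible paths through $Q$, and hence three consecutive cycles. So $\{c\}$ is the only component of $G-F$. In case (a), we get a $7$-cycle. In case (b), $X=\{s,c\}$, so both vertices of $T$ are adjacent to $c$, although $t$ does not exist.

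Hence $V(G)=F$. Since $T\subseteq N(X)$, the vertex $t$ exists. One of $s,t$ has degree at least three, so $st$ is an edge, and $G$ is the Petersen graph.
\end{proof}

\section{Admissible cycles in graphs of girth at least five}\label{sec:large}

It remains to treat $k\ge4$. A set of integers is \emph{$3$-rich} if it contains a translate of $\{0,2\}$, and \emph{$4$-rich} if it contains a translate of $\{0,2,4\}$ or $\{0,1,2,3\}$. The next lemma is a variant of \cite[Lemmas 4 and 5]{LZ} that allows one exceptional vertex. Its division into two cases follows~\cite{GHLM,LZ}.

\begin{lemma}\label{lem:rich}
Let $d\in\{3,4\}$, and let $H$ be a $2$-connected graph of girth at least five. Let $y,z\in V(H)$, possibly equal, and let $\emptyset\ne A\subseteq V(H)\setminus\{y\}$. Suppose that every vertex other than $y,z$ has degree at least $d-1$ if it lies in $A$, and at least $d$ otherwise. Then the set of lengths of paths with one end in $A$ and the other end $y$ is $d$-rich.
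\end{lemma}

\begin{proof}
We use induction on $|V(H)|$, and denote an instance by $(H,y,z,A)$.

\medskip\noindent\textbf{Case 1.} No vertex other than $y$ has two neighbors in $A$.

We first show that $H-A-y$ has a component with at least three vertices. Suppose not. A vertex $w\notin A\cup\{y,z\}$ must then be adjacent to $y$, to some $a\in A$, and to a vertex of its own component. This last vertex is not adjacent to $y$, so it is $z$, and $V(H)=A\cup\{y,z,w\}$. By the girth condition, $a$ has a neighbor $a'\in A$, and all neighbors of $a'$ lie in $A$. This contradicts the assumption of Case~1. So $V(H)=A\cup\{y,z\}$. Take a path $u_1u_2u_3u_4$ in $H-y$, which exists on any cycle. One of $\{u_1,u_3\}$ and $\{u_2,u_4\}$ lies in $A$, again a contradiction.

Let $Q$ be a component of $H-A-y$ with at least three vertices. Take a shortest path $R$ from $y$ to $N(Q)$, and let $y'$ be its end in $N(Q)$. Then $N(Q)\setminus\{y'\}\subseteq A$. Put $H_1=H[V(Q)\cup\{y'\}]$, and let $A_1$ be the set of vertices of $Q$ with a neighbor in $N(Q)\setminus\{y'\}$. In passing from $H$ to $H_1$, the vertices of $A_1$ lose one edge and the other vertices of $Q$ lose none. Each path from $A_1$ to $y'$ in $H_1$ extends by $1+|R|$ edges to a path from $A$ to $y$. So it suffices to consider such paths.

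Only $y'$ and $z$ can have degree one in $H_1$. Hence, if $H_1$ is a tree, then it is a $(y',z)$-path, $d=3$, and $A_1=V(Q)$. The lengths $1$ and $3$ then occur, as required.

Otherwise, let $B$ be a $2$-connected block of $H_1$ farthest from $y'$, and let $b$ be its vertex nearest to $y'$. The component $U$ of $H_1-b$ containing $B-b$ meets $A_1$, since $H$ is $2$-connected. By the choice of $B$, either $U=B-b$, or $U$ consists of $B-b$ and a pendant path from some $z'\in V(B-b)$ to $z$. In the first case, let $z'=z$ if $z\in V(B)$, and $z'=b$ otherwise. If $A_1$ meets $B-b$, apply induction to $(B,b,z',A_1\cap V(B-b))$. If not, apply induction to $(B,b,z',\{z'\})$, and extend the paths along the pendant path to a fixed vertex of $A_1$. Finally, append a fixed $(b,y')$-path.

\medskip\noindent\textbf{Case 2.} Some vertex $w\ne y$ has at least two neighbors in $A$.

Put $T=N(w)\cap A$, and let $Y$ be the component of $H-w-T$ containing $y$. Consider the paths that start in $T$, end at $y$, and otherwise lie in $Y$. There is at least one, since $H-w$ is connected. Each can be lengthened by two, by starting at another vertex of $T$ and passing through $w$. This settles $d=3$. For $d=4$, it suffices to find two admissible paths of this kind.

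By the girth condition, each vertex of $Y$ has at most one neighbor in $T\cup\{w\}$. In particular $|V(Y)|\ge2$. Form $J$ from $Y$ by adding a vertex $x$ joined to all neighbors of $T$ in $Y$. The neighbors of $w$ in $Y$ are not in $A$, so every vertex of $Y$ other than $y,z$ has degree at least three in $J$. Let $B_0$ be the block of $J+xy$ containing $xy$. As $Y$ is connected, $x$ lies in no other block.

Suppose that $J+xy$ has an end-block $B\ne B_0$ in which $z$ is not inner, and let $b$ be its cut-vertex. Then $B$ is $2$-connected, and its inner vertices have all their neighbors in $V(B)\cup\{w\}$. At least one of them is adjacent to $w$. If $w$ has at least two neighbors in $B$, put $B^+=H[V(B)\cup\{w\}]$ and $z'=w$. Otherwise put $B^+=B$, and let $z'$ be the neighbor of $w$ in $B$. If $A$ meets $B^+-b$, apply induction to $(B^+,b,z',A\cap V(B^+-b))$. If not, apply it to $(B^+,b,z',\{z'\})$, and extend the paths back to $T$ by way of $w$. Appending a fixed $(b,y)$-path in $Y$ completes this subcase.

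We may now assume that $z$ is inner in every end-block other than $B_0$. Then $B_0$ contains at most one cut-vertex, and if it contains one, then $z\notin V(B_0)$. So there is a vertex $b$ of $B_0$ such that all vertices of $B_0$ other than $x,y,b$ have degree at least three in $B_0$. If there is any such vertex, Theorem~\ref{thm:COY} gives the two admissible paths we need. Hence assume $V(B_0)\subseteq\{x,y,b\}$. Then $z\in V(Y)$, for otherwise $J+xy=B_0$, and a vertex of $Y-y$ would have degree three in $B_0$.

If $x$ has two neighbors in $J$, then they are $y$ and $b$, and $yb\in E(H)$. Let $t$ and $t'$ be their respective neighbors in $T$; these are distinct. The paths $ty$, $t'by$, $t'wty$, and $twt'by$ have lengths $1,2,3,4$, as required.

Otherwise $N(Y)=\{t,w\}$ for some $t\in T$. Since $tw$ is an edge, $H'=H-V(Y)$ is $2$-connected. Apply induction to $(H',t,w,A\cap V(H'-t))$, and append a fixed path from $t$ to $y$ in $H[V(Y)\cup\{t\}]$.
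\end{proof}

\begin{lemma}\label{lem:girth}
Let $k\ge4$, and let $(G,c)$ be a $k$-pair. If $G$ has girth at least five, then it has $k$ admissible cycles.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:bip}, $G$ is nonbipartite. Apply Theorem~\ref{thm:Tutte} to the $3$-connected graph given by Lemma~\ref{lem:cuts}. The parity of the length in $G$ is a nonzero linear function on its cycle space. Hence $G$ has an induced odd cycle $C$ such that $W=G-V(C)$ is connected. Following~\cite{Fan,LM}, we take $C$ as short as possible. Every vertex of $C$ other than $c$ has at least two neighbors in $W$.

We claim that a vertex $v$ of $W$ that is not a cut-vertex of $W$ has at most one neighbor on $C$. Otherwise, some arc $P$ between successive neighbors of $v$ has odd length. The complementary arc $P'$ has even length, which is at least four by the girth condition. So $P$ and $v$ form a shorter induced odd cycle. Deleting it leaves a connected graph, since some internal vertex of $P'$ has a neighbor in $W-v$. This contradicts the choice of $C$.

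It follows that $|V(W)|\ge4$. If $W$ is $2$-connected, put $E=W$, and let $z=c$ if $c\in V(W)$ and $z$ be arbitrary otherwise. If not, let $E$ be an end-block of $W$ in which $c$ is not inner, and let $z$ be its cut-vertex. In both cases $E$ is $2$-connected, and its vertices other than $z$ have degree at least $k-1$ in $E$. Choose an inner vertex $u$ of $E$ with a neighbor $x$ on $C$. Every $y\in V(C)\setminus\{x,c\}$ has a neighbor in $W-u$. So there is a path from $y$ to some $v\in V(E-u)$ that meets $C$ only in $y$ and $E$ only in $v$. With this path and the edge $xu$, every $(u,v)$-path in $E$ is closed to a cycle by either $(x,y)$-arc of $C$.

If $k\in\{4,5\}$, choose $y$ so that the two arcs differ in length by one. There are two such vertices, so we can avoid $c$. By Lemma~\ref{lem:rich} with $A=\{u\}$, the set of lengths of $(u,v)$-paths in $E$ is $(k-1)$-rich. Its sum with $\{0,1\}$ contains $k$ consecutive integers, a contradiction.

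If $k\ge6$, choose $y\ne c$ so that the arcs differ in length by three. Theorem~\ref{thm:COY} gives $k-2$ admissible $(u,v)$-paths in $E$. The set $\{0,1,\dots,k-3\}+\{0,3\}$ contains $0,1,\dots,k$, and the set $\{0,2,\dots,2k-6\}+\{0,3\}$ contains $2,3,\dots,2k-5$. As $2k-6\ge k$, we again get $k$ consecutive cycles.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cycle lengths of $K_{k+1}$ are $3,\dots,k+1$, those of a member of $\cE_k$ are $4,6,\dots,2k$, and those of the Petersen graph are $5,6,8,9$. So no member of $\cX_k$ has $k$ admissible cycles.

Conversely, let $(G,c)$ be a $k$-pair with $G\notin\cX_k$. By Lemmas~\ref{lem:triangle}, \ref{lem:four}, and~\ref{lem:girth}, we may assume that $k=3$ and that $G$ has girth at least five. Let $X$ be given by Lemma~\ref{lem:nonsep}(A). If $G-X\cong M_2$, apply Lemma~\ref{lem:petersen}. Otherwise, by Lemmas~\ref{lem:good} and~\ref{lem:M}, two vertices of degree two in $G-X$ are joined by three admissible paths in $G-X$. Both vertices have neighbors in $X$, because $c\in X$. A fixed path through $X$ closes the three paths to admissible cycles.
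\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
Every end-block of $G$ is $2$-connected and has at most one vertex of degree less than $k$, so Theorem~\ref{thm:main} gives the first assertion. For odd $k$, the lengths of $k$ admissible cycles represent all residues modulo $k$. Moreover, every member of $\cX_k$ has a cycle of length $k$ or $2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consecutive}]
By Lemma~\ref{lem:triangle}, we may assume that $G$ is triangle-free. Let $X$ be given by Lemma~\ref{lem:nonsep}(B). If $G-X\cong M_2$, apply Lemma~\ref{lem:petersen} with any $c\in X$. Otherwise $G-X$ is a good odd theta or some $M_h$ with $h\ge3$. By Lemmas~\ref{lem:good} and~\ref{lem:M}, it has three consecutive paths between two vertices of degree two. A fixed path through $X$ closes them to three consecutive cycles.
\end{proof}

\end{document}
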